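\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proofsketch}{\begin{proof}[Proof idea]}{\end{proof}}

\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\Id{\mathrm{Id}}
\newcommand\off{\mathrm{off}}
\newcommand\MI{\mathsf{I}}
\newcommand\cI{\mathcal{I}}
\newcommand\cF{\mathcal{F}}
\newcommand\cE{\mathcal{E}}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\err{err}
\DeclareMathOperator\mmse{mmse}

\title{A Sharp Threshold for the Global Identification\\ of Overcomplete Dictionaries}
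\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines, including the leading constant, how many noisy sparse signals are needed to identify a dictionary $\Phi\in\R^{d\times K}$ without initialisation. For a random dictionary the smallest error that any estimator can achieve is shown to converge to the solution of an explicit optimisation problem in two real variables. The result covers all sparsity levels $S=o(K)$, dictionary sizes up to $K=\exp(o(\sqrt d))$ and all symmetric amplitude distributions of finite variance, for noise of variance $\rho^2\asymp 1/(S\log(K/S))$ and bounded signal to noise ratio. There is an explicit critical sample size $t_cKd\rho^2$ below which no estimator is correlated with the atoms. For coefficients of equal size the error drops at this point directly to that of an oracle which knows all coefficients. At vanishing signal to noise ratio and for bounded amplitudes the same error is attained on every dictionary with coherence $o(1)$ and frame bound at most $(K/S)^{1-\delta}$, which gives the exact minimax risk. The main tool is a dimension-free theorem stating that, for any prior on bounded covariance matrices, the predictive distribution of a Gaussian sample quickly becomes Gaussian itself.
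\end{abstract}

\section{Introduction}\label{sec:intro}

Many kinds of data are well described by saying that each signal $y\in\R^d$ is, up to noise, a combination of a small number $S$ of building blocks or atoms, taken from a dictionary $\Phi=(\phi_1,\ldots,\phi_K)$. Dictionary learning tries to find the atoms from $N$ signals,
$$Y=\Phi X+\text{noise},$$
without knowing the sparse coefficient matrix $X$ \citep{of96,aeb06}. Whenever the learned atoms are to be interpreted, as sources or as features, we need to know whether the data determine them at all. So how many signals does this take, and how much noise can be tolerated?

One line of work gives sufficient conditions. \citet{sc15} showed that a response maximisation criterion has a local maximum within distance $\eps$ of an incoherent dictionary once $N$ is of order $K^3dS\eps^{-2}$, up to logarithms, for noise variances up to a small multiple of $1/(S\log K)$. That paper asked for global results and for a lower sample complexity. It also suggested that learning a dictionary should be possible at the sparsity levels at which sparse recovery in a known dictionary is. Other local results are due to \citet{gjb15} and to \citet{sc18}, who reduced the dependence on $K$ to $K\log K$. Global algorithms were found for bases by \citet{sww12}, for sparsity levels up to about $\sqrt d$ by \citet{agm14} and \citet{aan13}, and for nearly linear sparsity by \citet{bks15}, \citet{mss16} and \citet{nw22}. In the opposite direction \citet{jeg16} proved minimax lower bounds up to constant factors. None of these results locates the sample size at which identification becomes possible.

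A second line of work predicts exact thresholds with the non-rigorous replica method \citep{sk13,kkmsz16}. When $d$, $K$, $N$ and $S$ are all proportional, these predictions are now understood to neglect relevant correlations \citep{mkmz22}, and a corrected phase diagram for a symmetric version of the problem has been conjectured by \citet{bcko24}. The exact formulas that have been proved concern bounded or slowly growing rank \citep{mi17,bkr24}, a single sparse spike \citep{bm19b}, or rotationally invariant factors \citep{pbm24}. An overcomplete dictionary with sparse coefficients belongs to none of these classes.

In this paper we find the threshold, and the optimal error on both sides of it, in the sparse regime $S=o(K)$. The simplest instance reads as follows. For coefficients $\pm S^{-1/2}$, noise variance $\rho^2$ and vanishing signal to noise ratio, the critical sample size is
\begin{align}\label{eq:intro}
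N=t_c\,Kd\rho^2,\qquad\text{where}\qquad \frac{\log(1+t_c)}{t_c}=1-2\rho^2S\log(K/S).
\end{align}
With $tKd\rho^2$ signals the optimal squared error per atom tends to $1$ if $t<t_c$ and to $1/(1+t)$ if $t>t_c$. The general result also covers constant signal to noise ratio. There $S\log(K/S)$ is proportional to $d$, $N$ is proportional to $K$, and the atoms can no longer be analysed one at a time. To our knowledge this is the first proof of a sharp threshold for learning overcomplete dictionaries from noisy signals. The results are statistical: our estimators use exhaustive search.

Section~\ref{sec:notation} fixes the notation and the signal model, and Section~\ref{sec:criterion} derives the optimisation problem that governs the answer. Sections~\ref{sec:random} and~\ref{sec:arbitrary} contain the results for random and for arbitrary incoherent dictionaries. Section~\ref{sec:discussion} discusses their scope, and the remaining proofs are in the appendix.

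\section{Notations and Conventions}\label{sec:notation}

A {\bf dictionary} is a $d\times K$ matrix with unit norm columns. Its {\bf coherence} is $\max_{k\ne l}|\ip{\phi_k}{\phi_l}|$ and its {\bf frame bound} is $\|\Phi\|^2$. We write $\|\cdot\|$ for the Euclidean and the operator norm, and $\|\cdot\|_F$ for the Frobenius norm. The columns of a matrix $X$ are $x_n$ and its rows are $x^k$. For a square matrix, $\diag G$ is its diagonal part and $G^\off=G-\diag G$. For a vector, $u_T$ agrees with $u$ on $T$ and vanishes elsewhere. Entropy $H$ and mutual information $\MI$ are measured in nats.

The {\bf signal model} is
\begin{align}\label{eq:model}
y_n=\Phi x_n+r_n,\qquad x_n(k)=b_{kn}\xi_{kn}/\sqrt S,\qquad n=1,\ldots,N.
\end{align}
Here $r_n\sim\mathcal N(0,\rho^2\Id)$, the $b_{kn}$ are Bernoulli variables with mean $S/K$, and the amplitudes $\xi_{kn}$ follow a fixed symmetric law $\nu$ with $\E\xi^2=1$. All these variables are independent. The problem is governed by three numbers,
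\begin{align*}
\lambda=\frac1{d\rho^2},\qquad \kappa=2\rho^2S\log\frac KS,\qquad t=\frac N{Kd\rho^2}.
\end{align*}
The first is the signal to noise ratio. The second compares the peaks of the noise, $\rho\sqrt{2\log(K/S)}$, with the coefficient size $S^{-1/2}$. The third is the normalised sample size. Our {\bf standing assumption} is that $d\to\infty$ and
\begin{align}\label{eq:regime}
1\le S=o(K),\qquad \log K=o(\sqrt d),\qquad (\lambda,\kappa,t)\text{ converges in }[0,\infty)\times(0,\infty)^2 .
\end{align}
We use the same letters for the limits. For comparison, the stability results of \citet{sc15} require $\kappa\le1/72$.

An estimator may use the parameters of the model and may return any $d\times K$ matrix $\Psi$. Its {\bf error} is
\begin{align*}
\err(\Psi,\Phi)=\min_\Pi\frac1K\|\Psi\Pi-\Phi\|_F^2,
\end{align*}
where $\Pi$ ranges over the signed permutation matrices. The trivial estimator $\Psi=0$ has error $1$.

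With high probability means with probability tending to one. All $o(\cdot)$ terms are uniform in the objects quantified in the same statement. If a statement holds with high probability for every fixed $\eps>0$, then it also holds along some sequence $\eps_d\to0$. We call this letting $\eps\to0$ slowly.

\section{A Description Length Criterion}\label{sec:criterion}

To see what the answer should be, consider the cost of describing $Y$. One strategy is to list all coefficients whose amplitude exceeds a level $\theta\in(0,\infty]$, and to encode the rest as if it were Gaussian. The listed coefficients make up the fractions
\begin{align*}
\pi(\theta)=\P(|\xi|>\theta)\qquad\text{and}\qquad\gamma(\theta)=\E\big(\xi^21_{|\xi|>\theta}\big)
\end{align*}
of the support and of the energy. Listing them takes about $NS\pi\log(K/S)=\frac{Kd}2\,t\kappa\pi$ nats. The Gaussian part costs a log-determinant, which the Marchenko--Pastur law turns into a minimum over one parameter $q$, compare \citet{vs99}. Set
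\begin{align*}
L(z)=\frac{\log(1+\lambda z)}{\lambda}\quad(L(z)=z\text{ if }\lambda=0),\qquad R(q)=-\log(1-q)-q .
\end{align*}
In units of $Kd/2$, and after subtracting the entropy of the noise, the total cost is the minimum over $q\in[0,1)$ of
\begin{align}\label{eq:F}
F(q,\theta)=t\,L\big(1-q\gamma(\theta)\big)+t\kappa\,\pi(\theta)+R(q).
\end{align}
At the minimiser, $1-q$ is the error of ridge regression of $Y$ on the listed coefficients. We put
$$f(q)=\min_\theta F(q,\theta).$$
Our main result says that no description is shorter than the best one of this kind, and that no estimator improves on the corresponding regression.

A second expression for $f$ will be useful. We have $L(z)=\min_{0<\beta\le1}\{\beta z+(\beta-1-\log\beta)/\lambda\}$, where $\beta=1$ if $\lambda=0$. Exchanging the two minima gives
\begin{align}\label{eq:beta}
f(q)=R(q)+t\min_{0<\beta\le1}\Big\{\frac{\beta-1-\log\beta}\lambda+\E\min\big\{\beta\xi^2,\ \beta(1-q)\xi^2+\kappa\big\}\Big\}.
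\end{align}
So the minimum over $\theta$ is attained, at $\theta^2=\kappa/(\beta q)$, and replacing $\{|\xi|>\theta\}$ by any other event cannot lower it. Moreover $f$ is continuous in $q$, in $(\lambda,\kappa,t)$ and under $L^2$-approximation of $\xi$.

Let $q_-$ and $q_+$ be the smallest and the largest minimiser of $f$. Since $f-R$ is proportional to $t$ and $R$ is increasing, we have $q_+(t)\le q_-(t')$ for $t<t'$. Hence $q_-=q_+$ for all but countably many $t$.

\section{Results for Random Dictionaries}\label{sec:random}

In this section the atoms are independent and uniformly distributed on the unit sphere. We write $\cE=\inf_\Psi\E\err(\Psi(Y),\Phi)$ for the smallest expected error of any estimator.

\subsection{The Optimal Error}

\begin{theorem}\label{th:main}
Under assumption \eqref{eq:regime} we have
\begin{align*}
\frac2{Kd}\,\MI(\Phi,X;Y)\to\min_q f(q)\qquad\text{and}\qquad 1-q_+\le\liminf\cE\le\limsup\cE\le1-q_- .
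\end{align*}
In particular $\cE\to1-q$ whenever $f$ has a unique minimiser $q$.
\end{theorem}

\begin{proofsketch}
The difficulty is to show that the data hide no structure that would allow a shorter description. We grow a set $M$ of coefficients which can be determined from $Y$ with negligible extra information. In each round we draw a matrix $X'$ from the posterior, and add those coefficients in a row of $X$ that overlap with a single row of $X'$. Specifying them is cheap, because a subset of a support has far less entropy than the support itself. When the growth stalls, the posterior mean of $X^\top X$ is close to $M^\top M$ plus a diagonal matrix.

By Theorem~\ref{th:gauss} below, the entropy of $Y$ given $M$ is at least the corresponding log-determinant. An interpolation argument then shows that no choice of $M$, however irregular, beats thresholding the amplitudes. The lower bound on the error follows by adding a weak direct observation of $\Phi$. For the upper bound we list the likely candidates for $M$ and choose between them on held-out coordinates. The details are in Appendices~\ref{app:prelim} to~\ref{app:error}.
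\end{proofsketch}

The theorem needs no gap between large and small coefficients. The optimal $\theta$ selects the effective sparsity level $\pi(\theta)S$, and the smaller coefficients act as additional noise.

The theorem also holds for the coefficient model of \citet{sc15}, in which $x_n$ is a randomly signed and permuted copy of a unit vector $c$. We need $c$ to have $S\to\infty$ non-zero entries and the empirical law of the $\pm\sqrt Sc_i$ to converge to $\nu$. Matching entries in order of size then couples $x_n$ with the vector in \eqref{eq:model} up to mean squared distance $o(1)$, and the proof is insensitive to such a change.

\subsection{The Threshold}

\begin{corollary}\label{cor:threshold}
Let
\begin{align*}
t_c=\inf\frac{R(q)}{L(1)-L(1-q\gamma(\theta))-\kappa\pi(\theta)},
\end{align*}
where the infimum is over the pairs $(q,\theta)$ with positive denominator and $\inf\emptyset=\infty$. If $t<t_c$ then $\cE\to1$, and if $t>t_c$ then $\limsup\cE<1$.

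For $\xi=\pm1$ we have $t_c<\infty$ if and only if $\kappa<L(1)$, and for $t>t_c$ the error $\cE$ converges to the positive solution $E$ of
\begin{align}\label{eq:oracle}
\frac1E=1+\frac t{1+\lambda E}.
\end{align}
\end{corollary}

\begin{proof}
We have $f(0)=tL(1)$, and $F(q,\theta)-f(0)$ is the numerator minus $t$ times the denominator. So $q_+=0$ for $t<t_c$ and $q_->0$ for $t>t_c$. For $\xi=\pm1$ a positive denominator forces $\pi=\gamma=1$, and then $\partial_qF=0$ is \eqref{eq:oracle} with $E=1-q$.
\end{proof}

Equation \eqref{eq:oracle} describes the error of ridge regression with known $X$. For coefficients of equal size, not knowing $X$ therefore makes identification impossible below the threshold and costs nothing above it.

The condition $\kappa<L(1)$ can be written as
$$S\log(K/S)<\frac d2\log(1+\lambda).$$
This is the capacity condition known from sparse recovery with a given random dictionary \citep{rxz19}. So dictionary learning reaches that limit, including its constant, with $O(K/\lambda)$ signals.

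For $\lambda=0$ the threshold is \eqref{eq:intro}. For instance $\kappa=1/2$ gives $t_c\approx2.51$, where the error jumps from $1$ to about $0.28$. For $S=1$ and small $\kappa$ the threshold is about $4Kd\rho^4\log K$, in line with the bounds for clustering of \citet{bmvvx18}. For $\lambda=1$ and $S\log(K/S)\approx0.079\,d$ the error jumps from $1$ to $1/2$ at $N=1.5K$.

\subsection{Gaussian Prediction}

Once the atoms are replaced by Gaussian vectors, the $d$ rows of $Y$ are independent Gaussian vectors given $X$, with an unknown covariance. As in \citet{rp19} we add them one at a time. The law of the next row given the previous ones is a complicated mixture, in a dimension $N$ that may be far larger than $d$. The next theorem shows that its entropy is nevertheless determined by its covariance. It uses no sparsity and its error term does not involve the dimension.

\begin{theorem}\label{th:gauss}
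Let $G$ be a random positive semidefinite matrix with $\|G\|\le B_0$ and $\tr G\le T_0$, and let $U$ be any random variable. Given $(G,U)$, let $z_j\sim\mathcal N(0,G)$ and $w_j\sim\mathcal N(0,\Id)$ all be independent, and put $y_j=z_j+w_j$. With $\cF_j=\sigma(U,y_1,\ldots,y_j)$ define
\begin{align*}
i_j=\MI(z_{j+1};y_{j+1}\mid\cF_j),\qquad \ell_j=\tfrac12\E\log\det\big(\Id+\E(G\mid\cF_j)\big).
\end{align*}
Then for all $j\ge0$ and $m\ge1$,
\begin{align}\label{eq:sandwich}
\ell_{j+m}-\frac{(1+B_0)T_0}{2m}\le i_j\le\ell_j .
\end{align}
In particular $\sum_{j<d}i_j\ge\sum_{j<d}\ell_j-\frac12(3+B_0)T_0\sqrt d$, and the sequence $\ell_j$ is non-increasing.
\end{theorem}

\begin{proof}
The upper bound holds because Gaussians maximise entropy for a given covariance. For the lower bound we turn the optimal denoiser into a linear one with the help of $m$ further samples.

Let $(z,w)$ be a fresh pair, let $\sigma\in(0,1)$ and put $y=\sqrt\sigma z+w$. Define $\varphi(y)=\E(z\mid y,\cF_j)$ and $\mmse(\sigma)=\E\|z-\varphi(y)\|^2$. If $V$ is the covariance of $z$ given $y$ and $\cF_j$, the identities of \citet{gsv05} and \citet{pp09} read
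\begin{align*}
i_j=\frac12\int_0^1\mmse(\sigma)\,d\sigma,\qquad\nabla\varphi=\sqrt\sigma\,V,\qquad\mmse'(\sigma)=-\E\|V\|_F^2 .
\end{align*}
As $G$ is bounded, $\varphi$ and $\nabla\varphi$ grow at most polynomially.

Let $J=\E(\nabla\varphi(y)\mid G,\cF_j)$. Given $(G,\cF_j)$ the pair $(z,y)$ is centred Gaussian. By Gaussian integration by parts, $\varphi(y)-Jy$ is orthogonal to all linear functions of $y$, and the conditional mean of $z$ is such a function. Hence
$$\E\|z-Jy\|^2\le\mmse(\sigma).$$

Now let $\hat J$ be the average of $\nabla\varphi(\sqrt\sigma y_i+\sqrt{1-\sigma}g_i)$ over $j<i\le j+m$, where the $g_i$ are independent standard Gaussian vectors. Given $(G,\cF_j)$, these $m$ arguments and $y$ are independent and identically distributed. So $\hat J$ is an unbiased estimate of $J$ which is independent of $(z,y)$, and
\begin{align*}
\E\|z-\hat Jy\|^2=\E\|z-Jy\|^2+\E\|(\hat J-J)y\|^2\le\mmse(\sigma)-\frac{1+B_0}m\mmse'(\sigma).
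\end{align*}
Given $\cF_{j+m}$ and the $g_i$, the matrix $\hat J$ is fixed and $z$ has covariance $\bar G=\E(G\mid\cF_{j+m})$. The left-hand side is therefore at least the optimal linear error $\E\tr\bar G(\Id+\sigma\bar G)^{-1}$. Integrating over $\sigma$ and using $\mmse(0)\le T_0$ gives \eqref{eq:sandwich}.

The $\ell_j$ are non-increasing by Jensen's inequality and lie in $[0,T_0/2]$. Summing \eqref{eq:sandwich} with $m=\lceil\sqrt d\rceil$ gives the remaining claim.
\end{proof}

\section{Results for Arbitrary Incoherent Dictionaries}\label{sec:arbitrary}

We now drop the randomness of the dictionary. Let $\mathcal D$ be the class of dictionaries with coherence at most $\mu$ and frame bound at most $B$. We assume that it is non-empty and that, for some fixed $\delta>0$,
\begin{align}\label{eq:class}
\mu\to0\qquad\text{and}\qquad B\le(K/S)^{1-\delta}.
\end{align}
Since $B\ge K/d$, this forces $\lambda=0$. For bounded $B$ it allows every sparsity level $S=o(K)$. For tight frames of polynomial size it allows $S=d^{1-\delta'}$ for every $\delta'>0$. No relation between $S$ and $\mu$ is needed.

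\begin{theorem}\label{th:minimax}
Assume \eqref{eq:regime} and \eqref{eq:class}, let $\nu$ have bounded support and let $f$ have a unique minimiser $q$. There is an estimator $\Psi$ such that, with high probability uniformly over $\Phi\in\mathcal D$ and after a signed permutation,
$$\|\psi_k-\phi_k\|^2=1-q+o(1)\qquad\text{for all }k .$$
If in addition $\mu\ge3\sqrt{\log K/d}$ and $B\ge2(1+\sqrt{K/d})^2$, then
$$\inf_\Psi\ \sup_{\Phi\in\mathcal D}\ \E\err(\Psi(Y),\Phi)\to1-q .$$
\end{theorem}

\begin{proofsketch}
We search for sparse unit vectors $u\in\R^N$ for which $\|Yu\|$ is large. Only a few atoms contribute to $Yu$. Each position of $u$ outside their supports gains less from the noise than a correct position gains from the signal. All near-maximisers are therefore close to thresholded rows of $X$, and a multiple of $Yu$ estimates the corresponding atom. The lower bound comes from Theorem~\ref{th:main}. See Appendix~\ref{app:minimax}.
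\end{proofsketch}

For $\xi=\pm1$ the search has a familiar form. Let $s=NS/K$ be an integer. Maximising $\|Yu\|$ over the vectors with $s$ non-zero entries of equal size amounts to
$$\max_{\|\psi\|=1}\ \max_{|T|=s}\|Y_T^\top\psi\|_1 .$$
This is the response criterion of \citet{sc15} with the roles exchanged. There each signal chooses its $S$ best atoms, while here each atom chooses its $s$ best signals.

\section{Discussion}\label{sec:discussion}

We have determined the optimal error of dictionary learning from noisy sparse signals and the sample size at which it first becomes non-trivial. For random dictionaries, coefficients of equal size and constant signal to noise ratio below capacity, a constant number of signals per atom is necessary and sufficient, and Corollary~\ref{cor:threshold} gives this number. The function \eqref{eq:F} is also what one obtains by formally letting the density tend to zero in the replica potential of \citet{kkmsz16}. Although that potential is not exact in general, Theorem~\ref{th:main} shows that its sparse limit is.

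Three limitations remain. First, our estimators take exponential time, and we make no claim that an efficient algorithm reaches $t_c$. The algorithms cited in the introduction therefore have a guarantee that ours lack. Second, for $\lambda>0$ we treat only random dictionaries. It would be interesting to know whether all sufficiently incoherent tight frames obey the same bound. Third, the proof uses $S=o(K)$ in an essential way, since otherwise the subsets of a support no longer have negligible entropy. Theorem~\ref{th:gauss} has no such restriction and may be useful in other factor models.

\appendix
\section{Proofs}

\subsection{Preliminaries}\label{app:prelim}

Let $p=S/K$ and let $s=pN$ be the expected number of signals that use a given atom. Then
\begin{align}\label{eq:scales}
2s\log(1/p)=t\kappa d,\qquad K/N=\lambda/t .
\end{align}
Together with \eqref{eq:regime} this gives $s=o(d)$, $K=O(N)$, $N\le Ks$ and $\log N=o(s)$.

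We rescale the model to $Y=\Phi X+W$. Now $W$ has standard Gaussian entries, the atoms have norm $\sqrt d$, and
$$X_{kn}=\sqrt{t/s}\;b_{kn}\xi_{kn}.$$

For a random matrix $Z$ and a random variable $U$ put $\cI(Z\mid U)=\MI(Z;Z+W\mid U)$, with $W$ standard Gaussian and independent of $(Z,U)$. The derivative of $\sigma\mapsto\cI(\sqrt\sigma Z\mid U)$ is half the minimum mean squared error \citep{gsv05}. So this function is concave with slope at most $\frac12\E\|Z\|_F^2$. For discrete $U$ and $Y=Z+W$ the chain rule gives
\begin{align}\label{eq:chain}
\cI(Z)=\cI(Z\mid U)+H(U)-H(U\mid Y).
\end{align}

\begin{lemma}\label{lem:cont}
We have $\big|\cI(Z\mid U)^{1/2}-\cI(Z'\mid U)^{1/2}\big|\le\big(\frac12\E\|Z-Z'\|_F^2\big)^{1/2}$.
\end{lemma}

\begin{proof}
Write $Z+W$ as the sum of $Z'+\sqrt{1-\eps}\,W_1$ and $Z-Z'+\sqrt\eps\,W_2$. Data processing, subadditivity over channels with independent noise, and concavity give
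$$\cI(Z\mid U)\le\frac{\cI(Z'\mid U)}{1-\eps}+\frac{\E\|Z-Z'\|_F^2}{2\eps}.$$
Optimise over $\eps$ and exchange $Z$ and $Z'$.
\end{proof}

All our informations are $O(Kd)$, so a change of the signal by $o(Kd)$ in mean square changes them by $o(Kd)$.

The next lemma transfers a message from one data set to an independent one. It is a variant of the relay channel inequalities of \citet{wbo19} and \citet{lo20}.

\begin{lemma}\label{lem:relay}
Let $(X,U)$ be discrete with $\|X\|^2\le B_0$ and $\|X\|_F^2\le T_0$. Given $(X,U)$, let $Y$ and $Y'$ be independent, each with $d$ independent rows of law $\mathcal N(0,\Id+X^\top X)$. Let $V$ be a discrete function of $(X,U,Y')$ and of independent randomness. Then for $0<\eps<1$,
$$H(V\mid Y,U)\le H(V\mid Y',U)+\frac{\eps dT_0}2+\frac{2+B_0}\eps\,H(V\mid X,U).$$
\end{lemma}

\begin{proof}
Let $k_y=\mathcal N(\sqrt{1-\eps}\,y,\eps\Id)$ and draw $Y'_\eps$ from $k_{Y'}$. Writing $Y'=Z+W$, we have
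$$\MI(X;Y'\mid Y'_\eps,U)\le\cI(Z\mid U)-\cI(\sqrt{1-\eps}Z\mid U)\le\eps dT_0/2 .$$
Therefore
\begin{align}\label{eq:degrade}
H(V\mid Y'_\eps,U)\le H(V\mid Y',U)+\eps dT_0/2+H(V\mid X,U).
\end{align}

The inequality of \citet{ta96} bounds the squared Wasserstein distance of a law from $\mathcal N(0,\Sigma)$ by $2\|\Sigma\|$ times its relative entropy. Apply it to the law of $Y'$ given $(X,U,V)$, whose average relative entropy is $\MI(V;Y'\mid X,U)\le H(V\mid X,U)$. We obtain a coupling that preserves the laws of $(X,U,V,Y)$ and $(X,U,V,Y')$ and satisfies
$$\E\|Y-Y'\|_F^2\le2(1+B_0)H(V\mid X,U).$$

Let $P(v\mid y,u)$ be the law of $V$ given $Y'_\eps=y$ and $U=u$, and let $Q(v\mid y,u)=\int P(v\mid\cdot,u)\,dk_y$. The relative entropy of $k_{y'}$ with respect to $k_y$ is at most $\|y-y'\|_F^2/(2\eps)$. The Donsker--Varadhan inequality thus gives
$$-\log Q(V\mid Y,U)\le-\int\log P(V\mid\cdot,U)\,dk_{Y'}+\frac{\|Y-Y'\|_F^2}{2\eps}.$$
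The mean of the left-hand side is at least $H(V\mid Y,U)$. The mean of the first term on the right is $H(V\mid Y'_\eps,U)$. Now use \eqref{eq:degrade}.
\end{proof}

\subsection{Regular Coefficient Matrices}\label{app:regular}

In this subsection $\nu$ has finite support, so $|X_{kn}|\le A/\sqrt s$ for a constant $A$. We write $M\sqsubset X$ if $M$ arises from $X$ by setting some entries to zero, and $|M|$ for the number of non-zero entries of $M$. Given such an $M$ and a fixed $h\ge0$, put $\Delta=X-M$, $D=\Id+\diag(\Delta^\top\Delta)$ and
\begin{align*}
\Lambda(M)=K\log(1+h)+\log\det\Big(D+\frac{M^\top M}{1+h}\Big),\qquad f_h(q)=f(q)+h(1-q).
\end{align*}
Let $\mathcal U$ be the set of vectors in $\R^N$ with at most $2s$ non-zero entries, all in $\sqrt{t/s}\,\supp\nu$.

\begin{lemma}\label{lem:regular}
There is a constant $B_0$, depending only on $t$ and $\lambda$, such that the following hold with high probability.
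\begin{itemize}
\item[(R1)] $\|X\|^2\le B_0$. Each row contains each non-zero value $a\sqrt{t/s}$ in $(\nu(\{a\})+o(1))s$ places. The supports of two different rows share $o(s)$ points. Each column has at most $2S+o(s)$ non-zero entries.
\item[(R2)] For every $u\in\mathcal U$ there are disjoint sets $T_1,\ldots,T_K\subset\supp u$ with
$$u^\top(X^\top X)^\off u\le\sum_k\ip{x^k}{u_{T_k}}^2+o(1).$$
\item[(R3)] For every $M\sqsubset X$ and every splitting of the rows and of the columns into two groups, the resulting blocks satisfy
$$\big|\ip{\Delta_{11}}{[\Delta_{12}][M_{22}]^\top[M_{21}]}\big|=o(K).$$
Here $[\,\cdot\,]$ is the Frobenius projection onto the matrices of operator norm at most $2\sqrt{B_0}$.
\item[(R4)] For every $M\sqsubset X$ we have $\Lambda(M)+\frac{t\kappa}s|M|\ge K\min f_h-o(K)$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Proof of (R1).} The counting statements follow from Chernoff bounds and $\log N=o(s)$. For the norm we use Corollary~3.12 of \citet{bvh16}. It says that a symmetric $n\times n$ matrix, whose entries are independent, symmetric and bounded by $\sigma_*$ and whose variances sum to at most $\sigma^2$ in each row, has norm at most $3\sigma+z$ except with probability $n\exp(-cz^2/\sigma_*^2)$. Apply this to the symmetric dilation of $X$, with $\sigma^2=\max\{t,\lambda\}$, $\sigma_*=A/\sqrt s$ and $z=1$.

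\smallskip
\emph{Proof of (R2).} Fix $\eps>0$ and $u\in\mathcal U$. Put $\zeta=4s\log(1/p)/\eps$, $\tau=\eps/(8A^4)$ and $j_0=s^2/(4A^4\zeta)$. Let
$$j_k=|\supp x^k\cap\supp u|,\qquad v_k=\sum_nX_{kn}^2u_n^2\le\frac{A^4j_k}{s^2},\qquad Q_k=\ip{x^k}u^2-v_k .$$
The $Q_k$ are independent and sum to $u^\top(X^\top X)^\off u$.

If $j_k\le j_0$ then $\zeta v_k\le1/4$, and averaging over the signs gives
$$\E_{\rm signs}\,e^{\zeta Q_k}\le(1-2\zeta v_k)^{-1/2}e^{-\zeta v_k}\le1+4\zeta^2v_k^2 .$$
Since $\E j_k^2\le2sp+4s^2p^2$ and $Kp=O(s)$, we have $\sum_k\zeta^2\E v_k^2=\zeta\cdot O((p+1/s)\log(1/p))=o(\zeta)$.

If $j_k=j\in(j_0,\tau s]$ then $\zeta Q_k\le\zeta A^4j^2/s^2\le\frac j2\log(1/p)$. This case has probability at most $(2esp/j_0)^j=O(p\log(1/p))^j$. All such $j$ together contribute at most $\sum_{j>j_0}p^{j/3}\le2e^{-cs}$ to $\E e^{\zeta Q_k}$. Altogether,
$$\E\exp\Big(\zeta\sum_kQ_k1_{j_k\le\tau s}\Big)\le e^{o(\zeta)}.$$

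As $|\mathcal U|\le e^{3s\log(1/p)}$, Markov's inequality shows that with high probability $\sum_kQ_k1_{j_k\le\tau s}\le\eps$ for all $u\in\mathcal U$. By (R1) at most $3/\tau$ rows have $j_k>\tau s$. For these rows let $T_k$ be $\supp x^k\cap\supp u$ without the $o(s)$ points shared with another such row, and otherwise let $T_k=\emptyset$. Then $Q_k\le\ip{x^k}{u_{T_k}}^2+o(1)$ for these rows. Let $\eps\to0$ slowly.

\smallskip
\emph{A martingale bound.} Fix any order of the entries. Call a random matrix $V$ predictable if each $V_{kn}$ is a function of the earlier entries of $X$. We claim that if $V$ is predictable and $\|V\|_F^2\le CK$, then for large $d$
\begin{align}\label{eq:predictable}
\P\Big(\sum_{k,n}|X_{kn}V_{kn}|>\eps K\Big)\le e^{-c_\eps Kd}.
\end{align}
For $z\ge0$ we have $\log\E e^{zb_{kn}}\le\min\{pze^z,z\}\le p^{3/4}z+4z^2/\log(1/p)$, as one sees by comparing $z$ with $\frac14\log(1/p)$. Also $\sum|V_{kn}|\le K\sqrt{Cs/p}$. The exponential supermartingale therefore gives
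$$\log\E\exp\Big(\zeta\sum b_{kn}|V_{kn}|\Big)\le\zeta p^{1/4}K\sqrt{Cs}+\frac{4\zeta^2CK}{\log(1/p)}.$$
The event in \eqref{eq:predictable} implies $\sum b_{kn}|V_{kn}|>\eps K\sqrt s/A$. Take $\zeta=c\sqrt s\log(1/p)$ with $c$ small and use \eqref{eq:scales}. This proves the claim.

So with high probability $\sum|X_{kn}V_{kn}|=o(K)$ holds simultaneously for any $e^{o(Kd)}$ such matrices, each with its own order.

Under (R1), every $M\sqsubset X$ is described by a string of at most $2Ks=o(Kd)$ bits. The $i$-th bit says whether the $i$-th non-zero entry of $X$, in the chosen order, is kept. For a fixed string, any initial segment of $M$ and $\Delta$ is a function of the same segment of $X$.

\smallskip
\emph{Proof of (R3).} Put the block with index $11$ last. Let $V$ equal $[\Delta_{12}][M_{22}]^\top[M_{21}]$ on this block and zero elsewhere. For a fixed string $V$ is predictable. It has bounded norm and rank at most $K$, so $\|V\|_F^2=O(K)$. There are $2^{K+N}=e^{o(Kd)}$ splittings, and \eqref{eq:predictable} applies.

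\smallskip
\emph{Proof of (R4).} We use a discrete form of adaptive interpolation \citep{bm19a}, which trades the columns of $M$ for diagonal terms. Write $D_n$ for the diagonal entries of $D$. Start from the diagonal matrix $\eta_N=(1+h)\Id_K$, and for $n=N,\ldots,1$ define
\begin{align*}
\Gamma_n=\Big(\eta_n+\sum_{j<n}\frac{m_jm_j^\top}{D_j}\Big)^{-1},\qquad\beta_n=\frac1{D_n+m_n^\top\Gamma_nm_n},\qquad\eta_{n-1}=\eta_n+\beta_n\diag(m_nm_n^\top).
\end{align*}
Let $\Omega_n=\eta_n+\sum_{j\le n}m_jm_j^\top/D_j$ and $e_n=m_n^\top\Gamma_n^\off m_n$. The matrix determinant lemma and the concavity of $\log\det$ give
\begin{align*}
\log D_n+\log\det\Omega_n&=\log\det\Gamma_n^{-1}-\log\beta_n,\\
\log\det\Omega_{n-1}&\le\log\det\Gamma_n^{-1}+\beta_n(m_n^\top\Gamma_nm_n-e_n).
\end{align*}
We have $\beta_nm_n^\top\Gamma_nm_n=1-\beta_nD_n$ and $\Lambda(M)=\sum_n\log D_n+\log\det\Omega_N$. Subtracting and summing over $n$ yields
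\begin{align}\label{eq:interp}
\Lambda(M)\ge\log\det\eta_0+\sum_n(\beta_nD_n-1-\log\beta_n)-\sum_n|e_n| .
\end{align}

We first show that $\sum_n|e_n|=o(K)$. Each diagonal entry of $\eta_n$ is monotone in $n$ and lies in a bounded interval $[1,C]$. Round these entries up to multiples of $\eps$. There are at most $(N+1)^{O(K/\eps)}=e^{o(Kd)}$ rounded sequences. The corresponding matrices $\hat\Gamma_n$ satisfy $\|\hat\Gamma_n\|\le1$ and $\|\hat\Gamma_n-\Gamma_n\|\le\eps$, so rounding changes $\sum|e_n|$ by $O(\eps K)$. Averaging over a uniformly random set $I$ of rows gives
$$\sum_n|m_n^\top\hat\Gamma_n^\off m_n|\le4\max_I\sum_n\sum_{k\in I}|X_{kn}|\,\big|\big(\hat\Gamma_n(m_n)_{I^c}\big)_k\big| .$$
Order the entries column by column, with $I^c$ before $I$ in each column. For fixed $I$, string and rounded sequence, the last factors form a predictable matrix of Frobenius norm at most $\|M\|_F=O(\sqrt K)$. By \eqref{eq:predictable} the right-hand side is $o(K)$. Let $\eps\to0$ slowly.

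Next define $q_k\in[0,1)$ by $(1-q_k)^{-1}=(\eta_0)_{kk}=1+h+\sum_n\beta_nM_{kn}^2$. Then
$$\log(\eta_0)_{kk}=R(q_k)+h(1-q_k)+(1-q_k)\sum_n\beta_nM_{kn}^2 .$$
Insert this and $D_n=1+\sum_k\Delta_{kn}^2$ into \eqref{eq:interp}. Each non-zero entry of $X$ belongs either to $M$ or to $\Delta$, so
\begin{align*}
\Lambda(M)+\frac{t\kappa}s|M|\ge{}&\sum_k\big(R(q_k)+h(1-q_k)\big)+\sum_n(\beta_n-1-\log\beta_n)\\
&+\frac ts\sum_{k,n}b_{kn}\min\big\{\beta_n\xi_{kn}^2,\ \beta_n(1-q_k)\xi_{kn}^2+\kappa\big\}-o(K).
\end{align*}

For fixed vectors $q$ and $\beta$, Bernstein's inequality shows that the last sum is within $\eps K$ of its mean except with probability $2e^{-cKs}$. Rounding $q$ and $\beta$ up to a grid of mesh $\eps$ in $[0,1]$ changes the sum and its mean by $O(\eps K)$. Only $e^{O(K)}$ rounded pairs occur. Indeed, either $N=O(K)$, or $S/s=K/N\to0$, and then (R1) gives $1/\beta_n\le1+\|x_n\|^2=1+o(1)$. So we may replace the sum by its mean.

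Since $p/s=1/N$ and $N/K=t/\lambda$, the right-hand side then equals, up to $o(K)$,
$$\frac1N\sum_{k,n}\Big(R(q_k)+h(1-q_k)+t\,\frac{\beta_n-1-\log\beta_n}\lambda+t\,\E\min\big\{\beta_n\xi^2,\beta_n(1-q_k)\xi^2+\kappa\big\}\Big).$$
By \eqref{eq:beta} each summand is at least $\min f_h-o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}: the Information}\label{app:info}

We allow for an additional observation $\sqrt h\,\Phi+W'$ of the dictionary. This amounts to replacing $X$ by $X_h=(X,\sqrt h\,\Id_K)$. The case $h=0$ of the next proposition is the first claim of Theorem~\ref{th:main}.

\begin{proposition}\label{prop:info}
For every $h\ge0$ we have $\frac2{Kd}\,\cI(\Phi X_h)\to\min f_h$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cont} we may take $\Phi$ standard Gaussian. By the same lemma and the continuity of $f$ we may assume that $\nu$ has finite support. Write $Z=\Phi X_h$ and $Y=Z+W$.

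Let $\cF$ be a $\sigma$-algebra. Put $\bar X=\E(X\mid\cF)$, $P=X-\bar X$ and $C=\E(P^\top P\mid\cF)$. Taking a Schur complement gives
\begin{align}\label{eq:schur}
\log\det\big(\Id+\E(X_h^\top X_h\mid\cF)\big)=K\log(1+h)+\log\det\Big(\Id+C+\frac{\bar X^\top\bar X}{1+h}\Big).
\end{align}

\emph{Upper bound.} Fix $\theta$, let $M$ consist of the entries with $|\xi_{kn}|>\theta$, and put $v=\lambda(1-\gamma)$. By \eqref{eq:scales} we have $H(M)=\frac{Kd}2(t\kappa\pi+o(1))$. For $\cF=\sigma(M)$ the symmetry of $\nu$ gives $\bar X=M$ and $C\preceq\frac v{1-p}\Id$. Bounding the entropy of each row of $Y$ by that of a Gaussian, we get
$$\frac2{Kd}\cI(Z\mid M)\le tL(1-\gamma)+\frac1K\E\log\det\Big((1+h)\Id+\frac{MM^\top}{1+v}\Big)+o(1).$$

The entries of $M$ are independent, centred, of variance $t\gamma/N$ and uniformly $o(1)$. So the Marchenko--Pastur theorem applies \citep[Theorem~3.10]{bs10}. It states that $\frac1K\E\tr\big((1+h)\Id+\frac{MM^\top}{1+v}\big)^{-1}\to1-q$, where $q\in[0,1)$ is the unique solution of
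\begin{align}\label{eq:MP}
\frac1{1-q}=1+h+\frac{t\gamma}{1+\lambda(1-q\gamma)} .
\end{align}
For $\lambda=0$ this follows instead from $\E\|MM^\top-t\gamma\Id\|_F^2=o(K)$.

Equation \eqref{eq:MP} says that $q$ minimises $F(q,\theta)+h(1-q)$. So the limit of our bound has the same derivative in $h$ as $\min_q\{F(q,\theta)+h(1-q)\}-t\kappa\pi$. As $h\to\infty$ both equal $tL(1-\gamma)+\log(1+h)+o(1)$, and hence they coincide. Thus
\begin{align}\label{eq:upper}
\frac2{Kd}\big(\cI(Z\mid M)+H(M)\big)\le\min_q\{F(q,\theta)+h(1-q)\}+o(1).
\end{align}
The upper bound follows from \eqref{eq:chain} by minimising over $\theta$.

\smallskip
\emph{Lower bound, step 1: growing $M$.} We replace the law of $X$ by its law conditioned on (R1)--(R4). Since $\E\|X\|_F^4=O(K^2)$, the two laws can be coupled at mean squared distance $o(K)$, so Lemma~\ref{lem:cont} permits this.

We construct $0=M_0\sqsubset M_1\sqsubset\ldots\sqsubset X$ and write $U_r=(M_0,\ldots,M_r)$. The construction is in the spirit of the pinning argument of \citet{mo08}, but reveals only what is nearly known already. Given $X$ and $U_r$, draw a fresh data set $Y'$ with a new dictionary and new noise. Then draw $X'$ from the law of $X$ given $(Y',U_r)$. In each row of $X-M_r$, find a row of $X'$ whose support has the largest intersection with it, and add the entries in this intersection to $M_r$. The result is $M_{r+1}$.

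Given $X$, the matrix $M_{r+1}$ is specified by $O(Ks)$ bits. Given $(X',U_r)$, it is specified by $K$ row indices and $O(Ks)$ further bits, hence again by $O(Ks)$ bits. As $X$ and $X'$ are independent given $(Y',U_r)$,
$$H(M_{r+1}\mid Y',U_r)\le H(M_{r+1}\mid X,U_r)+H(M_{r+1}\mid X',U_r)=O(Ks).$$
Lemma~\ref{lem:relay}, applied to $X_h$ with $\eps=\sqrt{s/d}$, gives $H(M_{r+1}\mid Y,U_r)=O(K\sqrt{sd})$.

Since $|X|\le2Ks$, some $r\le(d/s)^{1/4}$ satisfies $\E|M_{r+1}|-\E|M_r|\le2Ks(s/d)^{1/4}$. Fix this $r$. Put $M=M_r$, $U=U_r$ and $\cF=\sigma(Y,U)$, and let $\Delta=X-M$ have rows $\delta^k$. From now on $X'$ is an independent copy of $X$ given $\cF$. We have shown that
\begin{align}\label{eq:stall}
H(U\mid Y)=o(Kd)\qquad\text{and}\qquad\E\sum_k\max_l|\supp\delta^k\cap\supp x'^l|=o(Ks).
\end{align}

\emph{Step 2: the posterior covariance.} Let $\bar\Delta=\bar X-M=\E(\Delta\mid\cF)$. By \eqref{eq:stall},
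\begin{align}\label{eq:mean}
\E\|\bar\Delta\|_F^2=\E\ip\Delta{X'-M}=o(K).
\end{align}
We claim that also $\E\|C^\off\|_F^2=o(K)$. Since $C=\E(X'^\top X'\mid\cF)-\bar X^\top\bar X$,
$$\E\|C^\off\|_F^2=\E\ip{P^\top P}{(X'^\top X')^\off}-\E\ip{P^\top P}{(\bar X^\top\bar X)^\off}.$$

In the first term $\|(X'^\top X')^\off\|\le B_0$, so by \eqref{eq:mean} we may replace $P=\Delta-\bar\Delta$ by $\Delta$ at a cost of $o(K)$. Property (R2) for $X'$ and the Cauchy--Schwarz inequality give
$$(\delta^k)^\top(X'^\top X')^\off\delta^k\le\|\delta^k\|^2\,\frac{A^2}s\max_l|\supp\delta^k\cap\supp x'^l|+o(1).$$
By \eqref{eq:stall} the first term is therefore at most $o(K)$.

The second inner product equals $\sum_{k,l}\sum_{n\ne n'}P_{kn}P_{kn'}\bar X_{ln'}\bar X_{ln}$. The terms with $k=l$ sum to at least $-\sum P_{kn}^2\bar X_{kn}^2=-O(K/s)$. The terms with $k\ne l$ sum to $16$ times the average of $\ip{P_{11}}{P_{12}\bar X_{22}^\top\bar X_{21}}$ over all splittings. Replace $P_{12}$, $\bar X_{22}$, $\bar X_{21}$ and $P_{11}$, in this order, by $[\Delta_{12}]$, $[M_{22}]$, $[M_{21}]$ and $\Delta_{11}$. Each block moves by at most $\|\bar\Delta\|_F$, while the other three have bounded operator norm and rank at most $K$. So each step costs $O(\sqrt K\|\bar\Delta\|_F)$, and the result is $o(K)$ by (R3). The second inner product thus has mean at least $-o(K)$, which proves the claim.

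\smallskip
\emph{Step 3: conclusion.} Let $\Sigma=\Id+C+\bar X^\top\bar X/(1+h)$. By concavity, and because $\tr C^\off=0$,
$$\log\det(\Sigma-C^\off)-\log\det\Sigma\le\ip{\Id-\Sigma^{-1}}{C^\off}\le\sqrt{\tr(\Sigma-\Id)}\,\|C^\off\|_F .$$
The right-hand side has mean $o(K)$.

On positive semidefinite matrices $\log\det(\Id+\cdot)$ is $1$-Lipschitz for the nuclear norm. By \eqref{eq:mean} we may therefore replace $\bar X^\top\bar X$ by $M^\top M$, and $\Id+\diag C$ by $\E(D\mid\cF)$, at a cost of $o(K)$. By Jensen's inequality the mean of \eqref{eq:schur} is then at least $\E\Lambda(M)-o(K)$.

Given $(X,U)$ the rows of $Y$ are independent Gaussian vectors. Theorem~\ref{th:gauss} with $G=X_h^\top X_h$ gives
$$\cI(Z\mid U)=\sum_{j<d}i_j\ge d\,\ell_d-O(K\sqrt d)\ge\frac d2\E\Lambda(M)-o(Kd).$$
For every fixed matrix $M'$ we have $\P(M=M')\le\P(M'\sqsubset X)\le2p^{|M'|}$. Hence
$$H(U)\ge H(M)\ge\E|M|\log(1/p)-\log2 .$$
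Combining these bounds with \eqref{eq:chain}, \eqref{eq:stall}, \eqref{eq:scales} and (R4), we arrive at
$$\cI(Z)\ge\frac d2\,\E\Big(\Lambda(M)+\frac{t\kappa}s|M|\Big)-o(Kd)\ge\frac{Kd}2\big(\min f_h-o(1)\big).$$
This proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}: the Error}\label{app:error}

We need one more deterministic lemma. Fix $\theta$ with $\pi=\pi(\theta)>0$, and let $M$ consist of the entries of $X$ with amplitude above $\theta$. We say that $X$ has \emph{typical rows} if the measures $\frac1s\sum_nb_{kn}\delta_{\xi_{kn}}$ and their restrictions to $\{|\xi|>\theta\}$ converge to $\nu$ and its restriction. The convergence is weak, includes second moments, and is uniform in $k$.

\begin{lemma}\label{lem:match}
Let $X$ have typical rows. Let $u$ have norm $1+o(1)$ and at most $(\pi+o(1))s$ non-zero entries, and let $T_k\subset\supp u$ be disjoint. Then
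$$\sum_k\ip{x^k}{u_{T_k}}^2\le t\gamma+o(1).$$
If equality holds up to $o(1)$, then $u=\pm m^k/\sqrt{t\gamma}+o(1)$ for some $k$.
\end{lemma}

\begin{proof}
The quantity $X_{kn}^2-t\theta^2/s$ is positive exactly on $\supp m^k$. Summing it over $T_k$ and using $|T_k|\le|\supp m^k|+o(s)$ gives
$$\|x^k_{T_k}\|^2\le t\gamma-\sum_{n\in\supp m^k\setminus T_k}\Big(X_{kn}^2-\frac{t\theta^2}s\Big)+o(1).$$
The first claim follows, since $\sum_k\ip{x^k}{u_{T_k}}^2\le\|u\|^2\max_k\|x^k_{T_k}\|^2$.

In the case of near equality, the displayed sum is $o(1)$ for the maximising $k$. The restriction of $\nu$ has no mass at $\pm\theta$, so $|\supp m^k\setminus T_k|=o(s)$. Then $\supp u$ has only $o(s)$ points outside $T_k\cap\supp m^k$. Any $o(s)$ entries of a typical row have norm $o(1)$. So the other rows contribute $o(1)$ in total, and $x^k_{T_k}=m^k+o(1)$. Hence $\ip{m^k}u^2\ge\|m^k\|^2\|u\|^2-o(1)$.
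\end{proof}

\begin{proof}[Proof of the lower bound on $\cE$]
Let $\Psi$ be an estimator and let $\Pi$ be its optimal signed permutation. Then $H(\Pi)\le K\log(2K)=o(Kd)$, and so
\begin{align*}
\cI(\Phi X_h)-\cI(\Phi X)=\cI(\sqrt h\,\Phi\mid Y)\le H(\Pi)+\cI(\sqrt h\,\Phi\mid Y,\Pi)\le o(Kd)+\frac h2\E\|\Phi-\Psi\Pi\|_F^2 .
\end{align*}
Proposition~\ref{prop:info} gives $\liminf\cE\ge(\min f_h-\min f)/h\ge1-q_h$, where $q_h$ minimises $f_h$. As $h\to0$, every limit point of $q_h$ minimises $f$.
\end{proof}

\begin{proof}[Proof of the upper bound on $\cE$]
Fix $\eps>0$. Split $Y$ into its first $\lceil(1-\eps)d\rceil$ rows $Y_1$ and the remaining $d_2$ rows $Y_2$. The parameters belonging to $Y_1$ are $(\lambda,\kappa/(1-\eps),t)$. Let $(q,\theta)$ minimise $F$ for these parameters. As $\eps\to0$, every limit point of $q$ is at least $q_-$. So it suffices to reach the error $1-q+o(1)$, and we may assume $q>0$.

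\smallskip
\emph{A reference model.} Quantise the amplitudes by an odd function that takes finitely many values and preserves the event $|\xi|>\theta$. Call the result $X^\circ$. We let the quantiser become finer slowly, so that $\E\|X-X^\circ\|_F^2=o(K)$, while Lemma~\ref{lem:regular} and \eqref{eq:upper} remain valid for $X^\circ$. The change of the second moment only rescales the parameters by $1+o(1)$. With high probability $X^\circ$ has typical rows.

Rescale the two parts of each atom to independent $\chi$-distributed lengths. This gives a standard Gaussian matrix $\Phi^\circ$. Then $Y^\circ=\Phi^\circ X^\circ+W$ satisfies $\E\|Y-Y^\circ\|_F^2=o(Kd)$. Moreover $Y_2^\circ$ is independent of $Y_1$ given the coefficients.

\smallskip
\emph{A short list.} Let $M$ consist of the entries of $X^\circ$ with amplitude above $\theta$. Combining \eqref{eq:chain}, \eqref{eq:upper}, Proposition~\ref{prop:info} and Lemma~\ref{lem:cont} gives $H(M\mid Y_1)=o(Kd)$. List all values of $M$ whose probability given $Y_1$ is at least $e^{-\eps'Kd}$, with $\eps'\to0$ slowly. Keep only those that satisfy (R1) for the amplitude law of $M$. The list has $e^{o(Kd)}$ members, and by Markov's inequality it contains $M$ with high probability.

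\smallskip
\emph{Validation.} For a member $M'$ put $\Gamma=(M'^\top M')^\off$, so that $\|\Gamma\|\le B_0$ and $\|\Gamma\|_F^2=O(K)$. Let $\hat M$ be the member that maximises the score $\ip{Y_2^\top Y_2}\Gamma/d_2$.

If the score is computed from $Y_2^\circ$, its conditional mean is $\ip{X^{\circ\top}X^\circ}\Gamma$. By Bernstein's inequality for Gaussian quadratic forms, a deviation of order $K$ has probability $e^{-\Omega(Kd)}$. In the same way $\|Y_2^\circ\Gamma\|_F^2=O(Kd)$ for all members. Passing from $Y_2^\circ$ to $Y_2$ therefore changes the score by $o(K)$. So with high probability all scores equal $\ip{X^{\circ\top}X^\circ}\Gamma+o(K)$.

For $M'=M$ this inner product is
$$\sum_k\Big(\|m^k\|^4-\sum_nM_{kn}^4\Big)+\sum_{k\ne l}\sum_{n\ne n'}X^\circ_{kn}X^\circ_{kn'}M_{ln}M_{ln'} .$$
The first sum is $K(t\gamma)^2+o(K)$. Because the signs are independent, the second has mean zero and variance $O(K^2/N^2)=O(1)$. Hence with high probability
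$$\sum_l(\hat m^l)^\top(X^{\circ\top}X^\circ)^\off\hat m^l\ge K(t\gamma)^2-o(K).$$
By (R2) and Lemma~\ref{lem:match} each summand is at most $(t\gamma)^2+o(1)$. So near equality holds for all but $o(K)$ rows of $\hat M$, and each of these rows is within $o(1)$ of some $\pm m^k$. Different rows of $\hat M$ are nearly orthogonal by (R1), so they belong to different $k$. Thus $\|\Pi\hat M-M\|_F^2=o(K)$ for some signed permutation $\Pi$.

\smallskip
\emph{Regression.} Let $v=\lambda(1-\gamma)$ and $T(M)=M^\top(MM^\top+(1+v)\Id)^{-1}$. The map $T$ is bounded in operator norm and Lipschitz in Frobenius norm, and $T(\Pi M)=T(M)\Pi^\top$. Our estimator is $YT(\hat M)$, projected onto the Frobenius ball of radius $\sqrt{Kd}$. The projection does not increase the error and makes it bounded, so events of vanishing probability can be ignored.

The non-zero entries of $M$ and $\hat M$ exceed $\theta\sqrt{t/s}$ in size. Hence the supports of $\Pi\hat M$ and $M$ differ in $o(Ks)$ places. So $\Pi\hat M$ lies in a family of $e^{o(Kd)}$ matrices, all at distance $o(\sqrt K)$ from $M$, which depends only on $M$. Given $X^\circ$, a fixed matrix $Q$ satisfies
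$$\|Y^\circ Q\|_F\le\sqrt{1+B_0}\,\big(\sqrt d\,\|Q\|_F+z\|Q\|\big)$$
except with probability $e^{-z^2/2}$. A union bound over the family gives $\|YT(\Pi\hat M)-Y^\circ T(M)\|_F^2=o(Kd)$ with high probability.

Finally, write $T=T(M)$ and condition on $M$ as in the proof of \eqref{eq:upper}. We obtain
\begin{align*}
\frac1d\E\|\Phi^\circ-Y^\circ T\|_F^2&\le\E\|\Id-MT\|_F^2+(1+v)\E\|T\|_F^2+o(K)\\
&=\E\tr\Big(\Id+\frac{MM^\top}{1+v}\Big)^{-1}+o(K).
\end{align*}
By \eqref{eq:MP} with $h=0$ this is $K(1-q+o(1))$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:minimax}}\label{app:minimax}

Under the additional assumptions on $\mu$ and $B$, a random dictionary belongs to $\mathcal D$ with high probability. Estimators may be assumed to have bounded error, so the minimax lower bound follows from Theorem~\ref{th:main}. It remains to construct the estimator. If $q=0$ we take $\Psi=0$.

Otherwise we return to unit norm atoms and write $Y=\Phi X+W/\sqrt d$, with $X$ scaled as before. Let $g(z)=z-\log(1+z)$. Since $\lambda=0$, we have
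$$\min_qF(q,\theta)=t-g(t\gamma)+t\kappa\pi,\qquad\text{attained at }q=\frac{t\gamma}{1+t\gamma}.$$
Let $\theta$ be optimal. Let $\mathcal C$ be the compact set of pairs $(\pi_1,\gamma_1)\in[0,1]^2$ for which some event of probability at most $\pi_1$, possibly randomised, carries at least the fraction $\gamma_1$ of $\E\xi^2$. By the remark after \eqref{eq:beta} and the uniqueness of $q$, the pair $(\pi,\gamma)$ is the only maximiser of $g(t\gamma_1)-t\kappa\pi_1$ on $\mathcal C$.

By Chernoff bounds, with high probability $X$ has typical rows and any two rows share $o(s)$ points of their supports.

\smallskip
\emph{The estimator.} Let $\mathcal V$ be the set of $u\in\R^N$ with $1-s/d\le\|u\|\le1$ and at most $\pi s$ non-zero entries, each a multiple of $\sqrt s/d$ and of size at most $C/\sqrt s$. For large $C$, every $m^k/\sqrt{t\gamma}$ is within $o(1)$ of some $u^k\in\mathcal V$ supported in $\supp m^k$. There are $e^{o(d)}$ elements with a given support, and $|\mathcal V|=e^{O(d)}$.

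Accept $u\in\mathcal V$ if $\|Yu\|^2\ge1+t\gamma-\eps'$, where $\eps'\to0$ slowly. Choose a maximal set of accepted vectors whose pairwise inner products are at most $1/2$ in size. For each of them output $\sqrt{t\gamma}\,Yu/(1+t\gamma)$, projected onto the unit ball. If there are not exactly $K$ of them, output $0$.

\smallskip
\emph{Only a few atoms contribute.} Fix $\eps,\tau>0$ and an $\eps$-net of the unit sphere of $\R^d$. For $v$ in the net let $J=J(v)=\{k:|\ip v{\phi_k}|>\tau\}$. Then $|J|\tau^2\le1+\mu|J|$, so $|J|\le2/\tau^2$ for large $d$.

For $u\in\mathcal V$, the sum $\Sigma=\sum_{k\notin J}\sum_n\ip v{\phi_k}X_{kn}u_n$ has independent symmetric terms of size $O(\tau/s)$ and total variance at most $Bt/N$. For $\zeta=C'd$ we get from \eqref{eq:scales}
$$\log\E e^{\zeta\Sigma}\le\frac{\zeta^2Bt}{2N}\,e^{O(\zeta\tau/s)}=\zeta\cdot O\big(Bp^{1-O(C'\tau)}\log(1/p)\big).$$
Choose $C'$ so large that $e^{\eps\zeta/2}$ exceeds the number of pairs $(u,v)$. Then choose $\tau$ so small that the bound is $o(\zeta)$, which is possible by \eqref{eq:class}. With high probability $|\Sigma|\le\eps$ for all pairs. Letting $\eps,\tau\to0$ slowly, we obtain
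\begin{align}\label{eq:few}
\ip v{\Phi Xu}=\ip v{\Phi_JX_Ju}+o(1),
\end{align}
where $\Phi_J$ and $X_J$ contain the atoms and rows indexed by $J$.

We may let $|J|$ grow so slowly that $\mu|J|\to0$, that $|J|s=o(d)$, and that the rows in $J$ share $o(s/|J|)$ points in total. Then $\|\Phi_JX_Ju\|^2=\sum_{k\in J}\ip{x^k}{u_{T_k}}^2+o(1)$ with disjoint sets $T_k\subset\supp x^k\cap\supp u$. Two consequences of \eqref{eq:few} will be used. If $u=m^k/\sqrt{t\gamma}+o(1)$, then $\Phi Xu=\sqrt{t\gamma}\,\phi_k+o(1)$. And every accepted $u$ has a set $J$ of this size with
\begin{align}\label{eq:accept}
\|\Phi_JX_Ju+Wu/\sqrt d\|^2\ge1+t\gamma-o(1).
\end{align}

\emph{No false candidates.} Condition on $X$. Given $J$, write $u=u_1+u_2$, where $u_1$ is the part of $u$ on $\bigcup_{k\in J}\supp x^k$. Let $u_1$ have $\pi_1s$ non-zero entries, and put
$$\alpha=\|u_1\|^2,\qquad t\gamma_1=\max_{k\in J}\|x^k_{\supp u_1}\|^2 .$$
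The pair $(\pi_1,\gamma_1)$ is within $o(1)$ of $\mathcal C$. There are $e^{o(d)}$ pairs $(J,u_1)$. So with high probability, for all of them, the vector $a=\Phi_JX_Ju_1+Wu_1/\sqrt d$ satisfies $\|a\|^2\le\alpha(1+t\gamma_1)+o(1)$.

The vector $Wu_2$ is independent of $a$ and has independent Gaussian entries of variance at most $1-\alpha$. With $\omega=t\gamma/(1+t\gamma)$ and $z=t\gamma\alpha$, a Gaussian integral gives
\begin{align*}
\frac2d\log\E\Big(e^{\frac{\omega d}2\|a+Wu_2/\sqrt d\|^2}\,\Big|\,a\Big)&\le\log\frac{1+t\gamma}{1+z}+\frac{z(1+t\gamma_1)}{1+z}+o(1)\\
&\le\log(1+t\gamma)+g(t\gamma_1)+o(1).
\end{align*}
In the second step we maximised over $z$, which gives $z=t\gamma_1$. So \eqref{eq:accept} has conditional probability at most $\exp\big(\frac d2(g(t\gamma_1)-g(t\gamma)+o(1))\big)$.

The number of choices for $u_2$ is at most $\exp\big(\frac d2(t\kappa(\pi-\pi_1)+o(1))\big)$. With high probability, therefore, \eqref{eq:accept} occurs only if
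$$g(t\gamma_1)-t\kappa\pi_1\ge g(t\gamma)-t\kappa\pi-o(1).$$
By uniqueness of the maximiser this forces $\pi_1=\pi-o(1)$.

Only $e^{o(d)}$ pairs $(J,u)$ have this property. With high probability, for all of them, $Wu/\sqrt d$ has norm $1+o(1)$ and inner product $o(1)$ with $\Phi_JX_Ju$ and with every atom. Then \eqref{eq:accept} gives $\|\Phi_JX_Ju\|^2\ge t\gamma-o(1)$. By Lemma~\ref{lem:match}, every accepted vector equals $\pm m^k/\sqrt{t\gamma}+o(1)$ for some $k$.

\smallskip
\emph{Conclusion.} For every accepted $u$, and for every $u=u^k$, we now have
$$Yu=\pm\sqrt{t\gamma}\,\phi_k+w,\qquad\|w\|=1+o(1),\qquad\ip w{\phi_k}=o(1).$$
In particular every $u^k$ is accepted. The $m^k$ are nearly orthogonal, so the estimator selects exactly one vector for each atom. Its squared error is
$$\frac1{(1+t\gamma)^2}+\frac{t\gamma}{(1+t\gamma)^2}+o(1)=1-q+o(1).$$
All estimates depend on $\Phi$ only through $\mu$ and $B$, so they are uniform over $\mathcal D$. \qed

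\begin{thebibliography}{99}\small

\bibitem[Agarwal et~al.(2013)]{aan13} A.~Agarwal, A.~Anandkumar and P.~Netrapalli. A clustering approach to learn sparsely-used overcomplete dictionaries. arXiv:1309.1952, 2013.

\bibitem[Aharon et~al.(2006)]{aeb06} M.~Aharon, M.~Elad and A.~Bruckstein. K-SVD: An algorithm for designing overcomplete dictionaries for sparse representation. \emph{IEEE Trans. Signal Process.}, 54, 2006.

\bibitem[Arora et~al.(2014)]{agm14} S.~Arora, R.~Ge and A.~Moitra. New algorithms for learning incoherent and overcomplete dictionaries. In \emph{COLT}, 2014.

\bibitem[Bai and Silverstein(2010)]{bs10} Z.~Bai and J.~Silverstein. \emph{Spectral Analysis of Large Dimensional Random Matrices}. Springer, 2nd edition, 2010.

\bibitem[Bandeira and van Handel(2016)]{bvh16} A.~Bandeira and R.~van Handel. Sharp nonasymptotic bounds on the norm of random matrices with independent entries. \emph{Ann. Probab.}, 44, 2016.

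\bibitem[Banks et~al.(2018)]{bmvvx18} J.~Banks, C.~Moore, R.~Vershynin, N.~Verzelen and J.~Xu. Information-theoretic bounds and phase transitions in clustering, sparse PCA, and submatrix localization. \emph{IEEE Trans. Inf. Theory}, 64, 2018.

\bibitem[Barak et~al.(2015)]{bks15} B.~Barak, J.~Kelner and D.~Steurer. Dictionary learning and tensor decomposition via the sum-of-squares method. In \emph{STOC}, 2015.

\bibitem[Barbier and Macris(2019a)]{bm19a} J.~Barbier and N.~Macris. The adaptive interpolation method: a simple scheme to prove replica formulas in Bayesian inference. \emph{Probab. Theory Relat. Fields}, 174, 2019.

\bibitem[Barbier and Macris(2019b)]{bm19b} J.~Barbier and N.~Macris. 0-1 phase transitions in sparse spiked matrix estimation. arXiv:1911.05030, 2019.

\bibitem[Barbier et~al.(2024a)]{bcko24} J.~Barbier, F.~Camilli, J.~Ko and K.~Okajima. On the phase diagram of extensive-rank symmetric matrix denoising beyond rotational invariance. arXiv:2411.01974, 2024.

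\bibitem[Barbier et~al.(2024b)]{bkr24} J.~Barbier, J.~Ko and A.~Rahman. A multiscale cavity method for sublinear-rank symmetric matrix factorization. arXiv:2403.07189, 2024.

\bibitem[Gribonval et~al.(2015)]{gjb15} R.~Gribonval, R.~Jenatton and F.~Bach. Sparse and spurious: dictionary learning with noise and outliers. \emph{IEEE Trans. Inf. Theory}, 61, 2015.

\bibitem[Guo et~al.(2005)]{gsv05} D.~Guo, S.~Shamai and S.~Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inf. Theory}, 51, 2005.

\bibitem[Jung et~al.(2016)]{jeg16} A.~Jung, Y.~Eldar and N.~G\"ortz. On the minimax risk of dictionary learning. \emph{IEEE Trans. Inf. Theory}, 62, 2016.

\bibitem[Kabashima et~al.(2016)]{kkmsz16} Y.~Kabashima, F.~Krzakala, M.~M\'ezard, A.~Sakata and L.~Zdeborov\'a. Phase transitions and sample complexity in Bayes-optimal matrix factorization. \emph{IEEE Trans. Inf. Theory}, 62, 2016.

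\bibitem[Liu and \"Ozg\"ur(2020)]{lo20} J.~Liu and A.~\"Ozg\"ur. Capacity upper bounds for the relay channel via reverse hypercontractivity. \emph{IEEE Trans. Inf. Theory}, 66, 2020.

\bibitem[Ma et~al.(2016)]{mss16} T.~Ma, J.~Shi and D.~Steurer. Polynomial-time tensor decompositions with sum-of-squares. In \emph{FOCS}, 2016.

\bibitem[Maillard et~al.(2022)]{mkmz22} A.~Maillard, F.~Krzakala, M.~M\'ezard and L.~Zdeborov\'a. Perturbative construction of mean-field equations in extensive-rank matrix factorization and denoising. \emph{J. Stat. Mech.}, 2022.

\bibitem[Miolane(2017)]{mi17} L.~Miolane. Fundamental limits of low-rank matrix estimation: the non-symmetric case. arXiv:1702.00473, 2017.

\bibitem[Montanari(2008)]{mo08} A.~Montanari. Estimating random variables from random sparse observations. \emph{Eur. Trans. Telecommun.}, 19, 2008.

\bibitem[Novikov and White(2022)]{nw22} A.~Novikov and S.~White. Dictionary learning for the almost-linear sparsity regime. arXiv:2210.10855, 2022.

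\bibitem[Olshausen and Field(1996)]{of96} B.~Olshausen and D.~Field. Emergence of simple-cell receptive field properties by learning a sparse code for natural images. \emph{Nature}, 381, 1996.

\bibitem[Payar\'o and Palomar(2009)]{pp09} M.~Payar\'o and D.~Palomar. Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels. \emph{IEEE Trans. Inf. Theory}, 55, 2009.

\bibitem[Pourkamali et~al.(2024)]{pbm24} F.~Pourkamali, J.~Barbier and N.~Macris. Matrix inference in growing rank regimes. \emph{IEEE Trans. Inf. Theory}, 70, 2024.

\bibitem[Reeves and Pfister(2019)]{rp19} G.~Reeves and H.~Pfister. The replica-symmetric prediction for random linear estimation with Gaussian matrices is exact. \emph{IEEE Trans. Inf. Theory}, 65, 2019.

\bibitem[Reeves et~al.(2019)]{rxz19} G.~Reeves, J.~Xu and I.~Zadik. The all-or-nothing phenomenon in sparse linear regression. In \emph{COLT}, 2019.

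\bibitem[Sakata and Kabashima(2013)]{sk13} A.~Sakata and Y.~Kabashima. Sample complexity of Bayesian optimal dictionary learning. arXiv:1301.6199, 2013.

\bibitem[Schnass(2015)]{sc15} K.~Schnass. Local identification of overcomplete dictionaries. \emph{J. Mach. Learn. Res.}, 16, 2015. arXiv:1401.6354.

\bibitem[Schnass(2018)]{sc18} K.~Schnass. Convergence radius and sample complexity of ITKM algorithms for dictionary learning. \emph{Appl. Comput. Harmon. Anal.}, 45, 2018.

\bibitem[Spielman et~al.(2012)]{sww12} D.~Spielman, H.~Wang and J.~Wright. Exact recovery of sparsely-used dictionaries. In \emph{COLT}, 2012.

\bibitem[Talagrand(1996)]{ta96} M.~Talagrand. Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.}, 6, 1996.

\bibitem[Verd\'u and Shamai(1999)]{vs99} S.~Verd\'u and S.~Shamai. Spectral efficiency of CDMA with random spreading. \emph{IEEE Trans. Inf. Theory}, 45, 1999.

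\bibitem[Wu et~al.(2019)]{wbo19} X.~Wu, L.~Barnes and A.~\"Ozg\"ur. ``The capacity of the relay channel'': solution to Cover's problem in the Gaussian case. \emph{IEEE Trans. Inf. Theory}, 65, 2019.

\end{thebibliography}
\end{document}
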